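# Voter models on quenched weighted networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the consensus time of the voter model grows with the size $N$ of a fixed scale-free network with edge weights $(k_ik_j)^\theta$. For every real $\theta$, every degree exponent $\gamma>2$ with $\gamma\neq3$, and every minimum degree $m\ge3$, we prove that this time is $N^{\alpha+o(1)}$ and give $\alpha$ in closed form. We do the same for the Moran process when $\gamma>3$ and $m\ge4$. The resulting phase diagrams show exactly where heterogeneous mean-field theory is correct and replace it elsewhere, including the regime of large $|\theta|$ left open by Baronchelli, Castellano and Pastor-Satorras. The predicted phase of instantaneous ordering disappears, voter consensus can take a superlinear time, and the exponents can depend on $m$ or be roots of quadratic equations.

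## I. INTRODUCTION

The links of real networks differ widely in intensity, and the weight of a link often scales as a power of the degrees of its endpoints, $w_{ij}=(k_ik_j)^\theta$ [1]. Such weights decide whom an individual imitates, and hence how long a population takes to agree.

The two basic models of this ordering are the voter model [2] and the Moran, or invasion, process [3]. Each vertex holds one of two opinions. At rate one, a vertex $i$ picks a neighbor $j$ with probability

$$P_{ij}=\frac{a_{ij}k_j^\theta}{\sigma_i},\qquad \sigma_i=\sum_j a_{ij}k_j^\theta, \tag{1}$$

where $a_{ij}$ is the adjacency matrix. In the voter model $i$ adopts the opinion of $j$, while in the Moran process $j$ adopts that of $i$. The consensus time $T_N$ is the mean time to unanimity on a given network, starting from independent unbiased opinions.

Baronchelli, Castellano and Pastor-Satorras [4] extended the heterogeneous mean-field (HMF) theory of Ref. [3] to these weights. They obtained

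$$T_N^{\rm voter}\propto N\frac{\langle k^{1+\theta}\rangle^2}{\langle k^{2+2\theta}\rangle},\qquad T_N^{\rm Moran}\propto N\langle k^{1+\theta}\rangle\langle k^{-1-\theta}\rangle, \tag{2}$$

and drew the corresponding phase diagrams for $P(k)\sim k^{-\gamma}$. Their simulations on quenched networks departed from Eq. (2) at large $|\theta|$. A pair approximation removed only part of the discrepancy, and later generalizations remained at the mean-field level [5]. For a single random walker, Ref. [6] attributed a similar failure to traps such as pairs of adjacent hubs, a qualitative idea that we take from there.

Rigorous results cover the unweighted voter model on the configuration model (see Ref. [7]). They also cover variants in which the degree sets the rate at which a vertex acts, while its partner is chosen uniformly. These have been solved on subcritical [8], supercritical [9] and hyperbolic [7] scale-free graphs. Stars and double stars control the subcritical case, while the other two follow the mean-field orders in the ranges studied. To our knowledge, the quenched exponents for Eq. (1) with $\theta\ne0$ have not been obtained before.

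Here we derive them without any closure approximation. We first bound $T_N$ in terms of an electrical network and state the phase diagrams. We then establish the required properties of the random graph and prove matching upper and lower bounds in each phase.

## II. QUENCHED THEORY

### A. Duality and consensus time

Opinions traced backwards in time perform random walks, which move independently until they meet and then coalesce [2]. A walker jumps from $i$ to $j$ at rate $P_{ij}$ in the voter model, and at rate $P_{ji}$ in the Moran process. Both rates have the form $a_{ij}c_{ij}/\mu_i$, with masses and conductances

$$\text{voter: }\ \mu_i=k_i^\theta\sigma_i,\ \ c_{ij}=(k_ik_j)^\theta;\qquad \text{Moran: }\ \mu_i=\frac1{k_i^\theta\sigma_i},\ \ c_{ij}=\frac1{\sigma_i\sigma_j}. \tag{3}$$

Let $Z=\sum_i\mu_i$. For a vertex set $S$, let $\mu(S)$ be its mass and $c(\partial S)$ the total conductance of the edges leaving it. Write $\mathcal E(f)=\sum_{\text{edges }ij}c_{ij}(f_i-f_j)^2$. For functions of two vertices, put

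$$\|F\|^2=\sum_{x,y}\mu_x\mu_yF(x,y)^2,\qquad \mathcal E_2(F)=\sum_y\mu_y\big[\mathcal E(F(\cdot,y))+\mathcal E(F(y,\cdot))\big],$$

$$\Lambda=\max\big\{\|F\|^2/\mathcal E_2(F):\ F\not\equiv0,\ F(x,x)=0\text{ for all }x\big\}. \tag{4}$$

On a connected network, $1/\Lambda$ is the lowest eigenvalue for two walkers killed when they meet. Any two walkers therefore survive up to time $t$ with probability at most $(Z/\min_i\mu_i)e^{-t/\Lambda}$, and $Z/\min_i\mu_i=N^{O(1)}$. Consensus holds once all pairs have met.

Conversely, the maximizer $F$ can be taken nonnegative. From the initial law proportional to $\mu_x\mu_yF(x,y)$, the meeting time is exponential with mean $\Lambda$. Two lineages that have not met carry different opinions with probability $1/2$. These standard arguments [10] give

$$\Lambda/2\le T_N\le O(\Lambda\ln N). \tag{5}$$

### B. Lower bounds

The choice $F(x,y)=\mathbf 1_S(x)-\mathbf 1_S(y)$ gives the trap bound

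$$\Lambda\ge\frac{\min\{\mu(S),\mu(S^c)\}}{2\,c(\partial S)}. \tag{6}$$

Next, cover the vertices by a family of sets $S$. Let $F(x,y)=0$ if one of the sets contains both $x$ and $y$, and $F(x,y)=1$ otherwise. If $F(x,y)\ne F(x',y)$, some set contains $y$ and exactly one of $x,x'$. Hence

$$\Lambda\ge\frac{\|F\|^2}{2\sum_S\mu(S)\,c(\partial S)}. \tag{7}$$

For single vertices this is essentially the known mean-field lower bound [11].

### C. Upper bounds

Let $\beta$ be a probability distribution with $\beta_v\le\mu_v/Z_0$ for all $v$, and write $\tilde f_v=f_v-\sum_x\beta_xf_x$. Suppose that numbers $b_v\ge0$ and $\tau$ satisfy, for all $f$,

$$\sum_vb_v\tilde f_v^2\le\mathcal E(f),\qquad \sum_v\mu_v\tilde f_v^2\le\tau\,\mathcal E(f). \tag{8}$$

Then

$$\Lambda\le\frac{6\tau Z}{Z_0}+\frac{12Z^2}{\sum_vb_v\min\{\mu_v,Z_0\}}. \tag{9}$$

This is related to Aldous's harmonic-mean bound [12] and to the product-network method of Ref. [7]. What matters here is that $\tau$ enters additively.

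To prove it, put $g_y=\sum_x\beta_xF(x,y)$ and $\bar g=\sum_y\beta_yg_y$. Since $F(y,y)=0$, Eq. (8) applied to $F(\cdot,y)$ gives $\sum_y\mu_yb_yg_y^2\le\mathcal E_2(F)$. By convexity $\mathcal E(g)\le\mathcal E_2(F)/Z_0$, so also $Z_0\sum_yb_y(g_y-\bar g)^2\le\mathcal E_2(F)$. Together these give

$$\bar g^2\sum_yb_y\min\{\mu_y,Z_0\}\le4\mathcal E_2(F).$$

Splitting $F=(F-g)+(g-\bar g)+\bar g$ yields $\|F\|^2\le3[\tau(1+Z/Z_0)\mathcal E_2(F)+Z^2\bar g^2]$. As $Z_0\le Z$, Eq. (9) follows.

For any vertex $y$, Eq. (8) also implies $\sum_v\mu_v(f_v-f_y)^2\le2(\tau+Z/b_y)\mathcal E(f)$. We may then use Eq. (9) with $\beta$ concentrated at $y$, where the coefficient $b_y$ can be sent to infinity. This gives

$$\Lambda\le12\,\frac Z{\mu_y}\Big(\tau+\frac Z{b_y}\Big). \tag{10}$$

Two remarks help to verify Eq. (8). Write $Q(U)=\sum_{v\in U}b_v\tilde f_v^2$. Suppose each $v\in U$ has total conductance at least $b_v/\lambda$ to $U'$, and each $u\in U'$ has total conductance at most $\lambda b_u$ to $U$. Summing $\tilde f_v^2\le2(f_v-f_u)^2+2\tilde f_u^2$ over these edges gives

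$$Q(U)\le4\lambda\mathcal E(f)+2\lambda^2Q(U'). \tag{11}$$

For the voter model, the same inequality moves the mass of each edge to its endpoint of higher degree. If $\mu_v^*$ is the weight of the edges from $v$ to vertices of degree at most $k_v$, we may thus take

$$\tau=2+3\max_v\mu_v^*/b_v. \tag{12}$$

## III. PHASE DIAGRAMS ON SCALE-FREE NETWORKS

Draw the degrees independently from $P(k)\propto k^{-\gamma}$ on $m\le k\le\sqrt N$, conditioned on an even sum $M$, and pair the $M$ stubs uniformly. This is the ensemble of Ref. [4], except that loops and multiple edges are kept and counted with multiplicity. For $\gamma>3$ the graph is simple with probability bounded away from zero [13], so in that case our results also hold for simple graphs.

We prove that, in probability over the network,

$$\frac{\ln T_N}{\ln N}\longrightarrow\alpha, \tag{13}$$

with the following exponents.

### A. Voter model

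Let $m\ge3$, and define

$$\theta_m=2\max\{1,(m-1)(\gamma-2)\},\qquad \theta_*=\gamma-2-\frac{\gamma-3}{4\gamma-6}.$$

For $\gamma>3$,

$$\alpha_V=\begin{cases}|\theta|/\theta_m,&\theta\le-\theta_m,\\ 1,&-\theta_m\le\theta\le\gamma-3,\\ (2\gamma-4-\theta)/(\gamma-1),&\gamma-3\le\theta\le\theta_*,\\ (2\theta-1)/(2\gamma-4),&\theta\ge\theta_*.\end{cases} \tag{14}$$

For $2<\gamma<3$,

$$\alpha_V=\begin{cases}|\theta|/\theta_m,&\theta\le-\theta_m,\\ \min\{1,(\gamma-1-2\theta)/2\},&-\theta_m\le\theta\le0,\\ \dfrac{\gamma-1-2\theta}2+\dfrac{1-\sqrt{1-4\theta(\gamma-2-\theta)}}4,&0\le\theta\le\gamma-2,\\ (3-\gamma)/2,&\theta\ge\gamma-2.\end{cases} \tag{15}$$

### B. Moran process

Let $\gamma>3$ and $m\ge4$ (for $\theta\ge0$, $m\ge3$ suffices). Then

$$\alpha_M=\begin{cases}\max\{1,\ \theta/[m(\gamma-2)]\},&\theta\ge0,\\ \max\{1,\ (\psi-1)/(\gamma-1)\},&\theta<0,\end{cases} \tag{16}$$

where, with $\chi=(m-1)(\gamma-2)$,

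$$\psi=\begin{cases}|\theta|,&|\theta|\le\chi,\\ \tfrac12\big(|\theta|+\sqrt{\theta^2-4|\theta|+4\chi}\big),&|\theta|>\chi.\end{cases} \tag{17}$$

### C. Comparison with mean-field theory

These formulas fix the range of validity of Eq. (2). For the voter model with $\gamma>3$, the HMF exponent is correct precisely when $-\theta_m\le\theta\le(\gamma-3)/2$. For $\gamma<3$, it is correct precisely when $-\theta_m\le\theta\le0$ or $\theta\ge\gamma-2$. Everywhere else it is too small. For the Moran process with $\gamma>3$, it is correct precisely when $-\chi\le\theta\le\gamma-2$, and too large otherwise. Both signs agree with the deviations reported in Ref. [4].

The differences are qualitative. For $\gamma>3$, HMF theory predicts a constant voter time when $\theta>\gamma-2$. In fact $\alpha_V$ has a minimum $(4\gamma-9)/(4\gamma-6)>1/2$ at $\theta_*$, and it exceeds one for $\theta>\gamma-3/2$. At the points $(\gamma,\theta)=(3.25,1.5)$ and $(4,4)$ simulated in Ref. [4], the exponents are $4/5$ and $7/4$, rather than zero. Strongly negative weights make the voter model superlinear for every $\gamma$. For the Moran process, the predicted symmetry about $\theta=-1$ is broken.

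## IV. STRUCTURE OF THE NETWORK

### A. Notation and counting rules

Put $\nu=\gamma-2$. Group the vertices into classes $V_l=\{v:l\le k_v<2l\}$, with $l=m,2m,4m,\dots$ The volume ${\rm vol}(S)$ of a set is the sum of its degrees. Let $K$ be the largest class label below $\sqrt N/2$ if $\nu<1$, and below $N^{1/(1+\nu)}/\ln^2N$ if $\nu>1$.

Fix a small $\epsilon>0$ and a class label $D\asymp N^\epsilon$. Vertices of degree at least $D$ are called *hubs*. The letter $L$ denotes any factor bounded by a power of $\ln N$. That power, and the constants in $O$, $\Omega$ and $\asymp$, may depend on $\epsilon$. We write $X\lesssim Y$ if $X\le N^{C\epsilon}Y$ with $C$ independent of $\epsilon$, and $X\approx Y$ if this holds in both directions.

Statements about the network hold with probability tending to one. By Eq. (5), it suffices to prove $\Lambda\approx N^\alpha$ for every small $\epsilon$. In particular, Eq. (8) is needed only up to $\lesssim$.

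The Chernoff and Markov inequalities show that $M\asymp N$, that $\Omega(N)$ vertices have degree $m$, and that

$$\max_vk_v\le LK,\qquad |V_l|\le LNl^{-1-\nu},\qquad |V_l|\asymp Nl^{-1-\nu}\ \text{ for }l\le K. \tag{18}$$

Thus $\langle k^p\rangle$ equals $1+K^{p-1-\nu}$ up to a factor $L$. We condition on such a degree sequence.

Any $t$ prescribed pairs of stubs are all present with probability at most $(3/M)^t$. We use this in all first-moment counts. Stubs may also be paired one at a time, in any order. While a third of them remain free, the next partner lies in $V_l$ with probability at most $Ll^{-\nu}$. This probability is $\Omega(l^{-\nu})$ if $l\le K$ and half the stubs of $V_l$ remain free. Three facts follow.

**(i)** Every vertex $v$ has at most $L(1+k_vl^{-\nu})$ edges to $V_l$. It has $\Omega(k_vl^{-\nu})$ such edges if $l\le K$ and $k_vl^{-\nu}\ge\ln^2N$. This follows from Chernoff and union bounds.

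**(ii)** By Markov's inequality, at most $LN(ll')^{-\nu}$ edges join $V_l$ to $V_{l'}$. In particular, there are none when this number is below one.

**(iii)** Fix $l\le K$. If $Nl^{-2\nu}\ge N^{\Omega(1)}$, some edge lies inside $V_l$, as is seen by pairing a quarter of the stubs of $V_l$. If $Nl^{-j\nu}\ge N^{\Omega(1)}$, any fixed tree of degree-$m$ vertices occurs with $j\ge1$ specified outgoing stubs paired to $V_l$. To see this, try to grow the tree from $\eta N$ unused roots in turn, with $\eta$ a small constant. Most degree-$m$ vertices and most stubs of $V_l$ remain unused, so each attempt succeeds with probability $\Omega(l^{-j\nu})$.

### B. Core and islands

A configuration model with minimum degree at least 3 and $M=O(N)$ is an expander [14]. That is, for some constant $\delta>0$, every set with ${\rm vol}(S)\le M/2$ has at least $\delta\,{\rm vol}(S)$ outgoing edges. Cheeger's inequality [10] then gives

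$$\sum_vk_v(f_v-\bar f)^2=O(1)\sum_{\text{edges }ij}(f_i-f_j)^2, \tag{19}$$

where $\bar f$ is the degree-weighted mean.

Let $B$ be either the set of hubs or, when $\nu>1$, the set of hubs together with their neighbors. In the second case we reveal the edges at hubs first. In both cases ${\rm vol}(B)\le LND^{-\nu}$, using $\langle k^2\rangle\le L$ in the second.

Consider connected sets $S$ with ${\rm vol}(S)=n\le M/2$, disjoint from $B$ in the second case. We claim that, for a constant $C_0=C_0(\epsilon)$, all of them satisfy

$$\#\{\text{edges from }S\text{ to }B\setminus S\}\le C_0+\delta n/2. \tag{20}$$

Indeed, explore $S$ from a root along a spanning tree. Label each successive stub as a tree stub, an exit to $B\setminus S$, or a stub to be skipped. A root and a word of labels define an exploration, which we abandon if it uses more than $2M/3$ stubs. This does not happen for the word describing $S$. Each exit stub reaches $B$ with conditional probability at most $D^{-\nu/2}$. The probability that Eq. (20) fails is therefore

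$$O\Big(\sum_nN3^nD^{-\nu(C_0+\delta n/2)/2}\Big),$$

which tends to zero for large $C_0$.

Now delete $B$. By expansion and Eq. (20), each component of volume at most $M/2$ has volume at most $C_1=2C_0/\delta$. We call these components *islands*. Their total volume is at most ${\rm vol}(B)/\delta=o(N)$, so there is exactly one further component, the *core* $\mathcal C$.

A connected $S\subset\mathcal C$ with ${\rm vol}(S)\le M/2$ has at least $\max\{1,\delta\,{\rm vol}(S)/2-C_0\}=\Omega({\rm vol}(S))$ edges to the rest of the core. So the core is also an expander. With $\beta$ proportional to the degree on $\mathcal C$,

$$\sum_{v\in\mathcal C}k_v\tilde f_v^2=O(1)\sum_{\text{edges }ij\text{ in }\mathcal C}(f_i-f_j)^2. \tag{21}$$

Finally, when $B$ is the set of hubs, *every hub $h$ has $\Omega(k_h)$ edges to the core*. To see this, apply expansion and Eq. (20) to the union of $h$ and its adjacent islands. Every edge leaving this set either goes to another hub or joins $h$ to the core.

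## V. CONSENSUS TIME OF THE VOTER MODEL

### A. Traps of low degree: $\theta\le0$

Let $B$ be the set of hubs, and take $\beta$ as in Eq. (21). We have $\mu_v\le k_v^{1+\theta}$ everywhere, and $\mu_v\gtrsim k_v^{1+\theta}$ on the core and on hubs. Thus $Z\approx Z_0\approx N$.

For an island $I$, let $l_I$ be the smallest degree of an adjacent hub. Choose $b_v=k_v^{1+\theta}$ on the core and on hubs, and $b_v=l_I^\theta$ on $I$. Equation (21) gives $Q(\mathcal C)\lesssim\mathcal E$. A hub $h$ has conductance $\gtrsim k_h^{1+\theta}$ to the core, so Eq. (11) gives $Q(\text{hubs})\lesssim\mathcal E$. Each island vertex reaches its smallest hub $h$ through $O(1)$ edges touching the island, each of conductance $\Omega(k_h^\theta)$. Since $h$ serves at most $k_h$ islands, $Q(\text{islands})\lesssim\mathcal E+Q(\text{hubs})$.

The ratio $\mu_v/b_v$ is $O(1)$, except on islands with an internal edge, where it is $O(l_I^{|\theta|})$. An island with a cycle has at least as many internal edges as vertices, and also has an edge to a hub. The expected number of such islands is at most $LD^{-\nu}=o(1)$.

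A tree island with two or more vertices has at least $2(m-1)$ outgoing edges. The expected number of these with $l_I\ge l$ is at most $LNl^{-2(m-1)\nu}$. Since also $l_I\lesssim N^{1/2}$, all of them have $l_I\lesssim N^{1/\theta_m}$. Hence $\tau\lesssim N^{|\theta|/\theta_m}$, and Eq. (9) proves the upper bound in

$$\Lambda\approx\frac N{\langle k^{2+2\theta}\rangle}+N^{|\theta|/\theta_m}. \tag{22}$$

The first term is also a lower bound, by Eq. (7) for single vertices and $c(\partial\{v\})\le\mu_v$. For the second, take $l\asymp N^{1/\theta_m-\epsilon}$. By (iii), there are two adjacent vertices of degree $m$ whose other edges all lead to $V_l$. This pair has mass $\Omega(1)$ and boundary conductance $O(l^\theta)$, so Eq. (6) applies. Equation (22) gives Eqs. (14) and (15) for $\theta\le0$.

### B. Stars and pairs of hubs: $\gamma>3$, $\theta>0$

For $\theta>0$ all conductances are at least one and $\mu_v\ge k_v^{1+\theta}$. Moreover, by (i),

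$$\mu_v^*\lesssim k_v^\theta\max_l\,l^\theta(1+k_vl^{-\nu}), \tag{23}$$

where $l\le k_v$ runs over the classes containing a neighbor of $v$. The same bound holds for $\mu_v$ without the restriction $l\le k_v$.

*Upper bound.* Take $\beta_v=k_v/M$ and $Z_0=M$. By Eq. (19) we may use $b_v\asymp k_v$. Write $k=k_v$. By (ii), every class in Eq. (23) satisfies $kl\lesssim N^{1/\nu}$. The first contribution to $\mu_v^*/k$ is

$$k^{\theta-1}l^\theta\le(kl)^{\theta-1/2}\lesssim1+N^{(2\theta-1)/(2\nu)}.$$

The second is $k^\theta l^{\theta-\nu}$, which is $\lesssim K^\theta$ if $\theta\le\nu$. If $\theta>\nu$, it equals

$$k^\nu(kl)^{\theta-\nu}\lesssim N^{\theta/\nu}/K\lesssim N^{(2\theta-1)/(2\nu)}.$$

These estimates bound $\tau$ through Eq. (12).

For $\theta\le\nu$, fact (ii) gives $Z\approx N$. Also $\sum_vb_v\min\{\mu_v,M\}\gtrsim N+K^{2+\theta}$ and $K^\theta\lesssim N^2/(N+K^{2+\theta})$. Equation (9) then proves the upper bound in

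$$\Lambda\approx\frac{N^2}{N+K^{2+\theta}}+N^{(2\theta-1)/(2\nu)}. \tag{24}$$

For $\theta>\nu$ the second term dominates, and (ii) gives $Z\lesssim N^{\theta/\nu}$. By (iii), some edge lies inside the class $l_0\asymp N^{1/(2\nu)-\epsilon}$. An endpoint $y$ of this edge has $\mu_y\gtrsim Z$ and $b_y\asymp l_0$, so Eq. (10) gives the same upper bound.

*Lower bound.* Let $S_x$ be the cluster of $x$ in the graph formed by the edges that touch a hub. Edges leaving a cluster join two non-hubs, so $c(\partial S_x)\lesssim{\rm vol}(S_x)$. For any nonnegative function $u(k)$, we claim that

$$\sum_{x,x'}a_{xx'}u(k_x)u(k_{x'})\,{\rm vol}(S_x)\le LN\langle ku\rangle\langle k^2u\rangle. \tag{25}$$

Each $y\in S_x$ is joined to $\{x,x'\}$ by a self-avoiding path $y=y_0,\dots,y_n$ of such edges, which meets this pair only at $y_n$. In the first moment, $y_n$ and the other member of the pair contribute $O(N\langle k^2u\rangle\langle ku\rangle)$. Each earlier vertex contributes $O(\langle k^2\rangle)\le L$, or $LD^{1-\nu}$ if it is a hub. At least $\lfloor n/2\rfloor$ of them are hubs. The sum over $n$ is therefore at most $L$, and Markov's inequality gives Eq. (25).

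For $\theta\le\nu$, take $u=k^\theta$. Then $\sum_S\mu(S)c(\partial S)\lesssim N+K^{2+\theta}$. Since $\Omega(N)$ vertices are clusters by themselves, $\|F\|^2\gtrsim N^2$ in Eq. (7). This gives the first term of Eq. (24).

For the second term, at any $\theta>0$, let $u$ be the indicator of $V_{l_0}$. The right side of Eq. (25) is then $\lesssim l_0$. A cluster $S$ containing an edge inside $V_{l_0}$ thus has $c(\partial S)\lesssim l_0$ and $\mu(S)\gtrsim N^{\theta/\nu}$. For small $\epsilon$, its volume is too small for it to contain a vertex of $V_K$. By (i), such a vertex has a neighbor of degree $\gtrsim K^{1/\nu}$, so $\mu(S^c)\gtrsim K^{\theta(1+1/\nu)}\approx N^{\theta/\nu}$. Equation (6) completes the proof of Eq. (24), and hence of Eq. (14).

### C. Cascades of hubs: $\gamma<3$, $0<\theta<\gamma-2$

In this phase, current leaves a hub of degree $k$ through neighbors of degree $k^r$, then $k^{r^2}$, and so on. The polynomial $(\nu-\theta)r^2-r+\theta$ is positive at $0$ and negative at $\nu$. Let $r\in(0,\nu)$ be its smaller root, and put $s=\theta+\theta/r$. Then

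$$s=1+\theta-r(\nu-\theta)=1+r(s-\nu),\qquad 1<s<1+\theta. \tag{26}$$

We show that $\Lambda\approx NK^{\nu-\theta-s}$. Since $K\asymp N^{1/2}$ and $2r(\nu-\theta)=1-\sqrt{1-4\theta(\nu-\theta)}$, this is the third line of Eq. (15).

*Upper bound.* Take $\beta_v=k_v/M$ and $b_v=k_v^s$. For a hub class $l$, choose $l'\asymp l^r$. An edge between $V_l$ and $V_{l'}$ has conductance $\asymp l^{\theta(1+r)}\asymp l'^s$. By (i), a vertex of $V_l$ has $\Omega(l^{1-r\nu})$ such edges, of total conductance $\Omega(l^s)$. A vertex of $V_{l'}$ has at most $L$ of them, because $r<\nu$. Equation (11) gives

$$Q(V_l)\le L\,[\mathcal E+Q(V_{l'})].$$

After $O(1)$ steps we reach a non-hub class, where $Q\lesssim\mathcal E$ by Eq. (19). This verifies the first part of Eq. (8).

Equation (23) gives $\mu_v^*\lesssim k_v^{1+\theta}$, so $\tau\lesssim K^{1+\theta-s}$. By (ii), $Z\approx N$. Keeping only $V_K$ in the denominator of Eq. (9), we find $\Lambda\lesssim K^{1+\theta-s}+NK^{\nu-\theta-s}$. The last term dominates because $2\theta<1+\nu$.

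*Lower bound.* For each vertex $h$, let $S_h$ be the smallest set containing $h$ with the following property: if it contains a hub of class $l$, it contains all neighbors of that hub in classes $l'\le l^r$.

Reveal $S_h$ class by class, in decreasing order. At stage $l$, the volume $W_l={\rm vol}(S_h\cap V_l)$ is already known. Pair all free stubs of $S_h\cap V_l$, and let $n_{ll'}$ be the number that land in $V_{l'}$. As long as only $o(N)$ stubs are involved, the conditional mean of $n_{ll'}$ is at most $LW_ll'^{-\nu}$. Moreover, except with probability $o(N^{-2})$,

$$n_{ll'}\le L(1+W_ll'^{-\nu}). \tag{27}$$

We stop the exploration if this bound fails. With probability tending to one, it fails for no $h$.

Below the class of $h$, we have $W_{l'}\le2l'\sum_ln_{ll'}$, summed over hub classes with $l^r\ge l'$. Equations (26) and (27) then give

$$W_{l'}l'^{s-1}\le L\sum_l\big(k_h^s+W_ll^{s-1}\big).$$

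This recursion has depth $O(1)$, so

$$W_l\le Lk_h^s\,l^{1-s}. \tag{28}$$

Because $s<2$, this also shows, stage by stage, that only $o(N)$ stubs are involved.

Every edge touching $S_h$ is counted in some $n_{ll'}$. Equations (27) and (28) therefore give

$$\mu(S_h)\lesssim(k_hK)^\theta+k_h^{1+\theta}.$$

An edge leaving $S_h$ has $l<D$ or $l'>l^r$. The edges of the first kind have mean total conductance $\lesssim W_l\lesssim k_h^s$ at each stage. For those of the second kind, the mean is at most

$$LW_l\,l^\theta\sum_{l'>l^r}l'^{\theta-\nu}\le LW_l\,l^{s-1}\le Lk_h^s.$$

Markov's inequality now gives

$$\sum_h\mu(S_h)c(\partial S_h)\lesssim N\big[K^\theta\langle k^{s+\theta}\rangle+\langle k^{s+1+\theta}\rangle\big]\lesssim NK^{s+\theta-\nu},$$

where we used $s>\nu$ and $\theta<1$. A non-hub without hub neighbors shares a set with no other vertex, so $\|F\|^2\gtrsim N^2$. Equation (7) gives the matching lower bound.

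### D. Condensation on the largest hubs: $\gamma<3$, $\theta\ge\gamma-2$

Let $n=|V_K|\asymp K^{1-\nu}$ and $b_v=k_v^{1+2\theta-\nu}$. By (i), (ii) and Eq. (23), all masses are $\lesssim K^{1+2\theta-\nu}$, those in $V_K$ have this order, and $Z\approx nK^{1+2\theta-\nu}$. Equation (7) for single vertices gives $\Lambda\gtrsim n$.

For the upper bound, let $\beta$ be uniform on $V_K$, so that $Z_0\approx Z$. Take $S\subset V_K$ with $|S|\le n/2$ and pair an eighth of its stubs. A Chernoff bound gives $\Omega(n|S|)$ edges to $V_K\setminus S$, except with probability $e^{-\Omega(n|S|)}$. This is small enough for a union bound over all $S$. Degrees within $V_K$ are at most $Ln$, so Cheeger's inequality gives $Q(V_K)\le L\mathcal E$.

Fix $1<\rho<1/\nu$. For any other hub class $l$, choose the largest class $l'\le\min\{K,l^\rho\}$. By (i), each $v\in V_l$ has conductance $\Omega(l^{1+\theta}l'^{\theta-\nu})=\Omega(b_v)$ to $V_{l'}$. Each $u\in V_{l'}$ has conductance at most $Ll'^{1+\theta}l^{\theta-\nu}\le Lb_u$ to $V_l$. Applying Eq. (11) $O(1)$ times gives $Q(\text{hubs})\le L\mathcal E$.

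Since ${\rm vol}(V_D)\gtrsim N$, this bound and Eq. (19) show that $N(\bar f-\sum_x\beta_xf_x)^2\lesssim\mathcal E$. Equation (19) then gives $Q\lesssim\mathcal E$ on non-hubs as well. Finally, Eq. (23) gives $\mu_v^*\lesssim b_v$, so $\tau\lesssim1$. Equation (9) yields $\Lambda\lesssim n\asymp N^{(3-\gamma)/2}$, which completes the proof of Eq. (15).

## VI. CONSENSUS TIME OF THE MORAN PROCESS

Throughout this section $\nu>1$, and $\beta$ is as in Eq. (21). We use the fact that $\tau$ may be taken to be $\sum_v\mu_vR_v$ whenever $\tilde f_v^2\le R_v\mathcal E(f)$ for all $v$ and $f$.

### A. Screened vertices: $\theta\ge0$

Let $B$ consist of the hubs and their neighbors. All masses are at most one, and on the core both masses and conductances are $\approx1$.

*Lower bound.* For single vertices, $\sum_v\mu_vc(\partial\{v\})\le\sum_{v,j}P_{jv}=N$. Equation (7) therefore gives $\Lambda\gtrsim N$.

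Next take $l\asymp N^{1/(m\nu)-\epsilon}$. By (iii), some vertex $v$ of degree $m$ has $m$ neighbors of degree $m$, each adjacent to $V_l$. Then $\mu_v=\Omega(1)$ and $c(\partial\{v\})=O(l^{-\theta})$. Equation (6) gives $\Lambda\gtrsim N^{\theta/(m\nu)}$.

*Upper bound.* Equation (9), with $b\approx1$ on the core and $b=0$ elsewhere, gives $\Lambda\lesssim\tau+N$. By Eq. (21) and the Cauchy–Schwarz inequality, we may take $R_v\lesssim1+\sum_e1/c_e$, summed along any path from $v$ to the core. We now construct suitable paths.

The expected number of cycles of bounded length within bounded distance of a hub is at most $LD^{1-\nu}=o(1)$. Indeed, a hub on the cycle contributes $LD^{1-\nu}$. Otherwise the nearest hub contributes $LD^{-\nu}$ and the branching vertex contributes at most $LD$. All other vertices contribute $L$.

So, for any fixed $n$, each ball of radius $n$ is either free of hubs or a tree. If $n>C_1+1$, the center of a hub-free ball belongs to the core. It remains to treat vertices $v$ whose ball is a tree, which we root at $v$.

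From each of the first $m$ stubs of $v$, grow a path $v=x_0,x_1,\dots,x_n$. For $j\ge1$, let $x_{j+1}$ be the one of smaller degree among the first two children of $x_j$. Let $Y_j$ be the largest degree among the other children, so that $k_{x_{j+1}}\le Y_j$. Let $X_v$ be the smallest of the $m$ products $Y_1\cdots Y_{n-1}$, and keep the corresponding path.

The quantity $X_v^{m\nu}$ is at most the product of $Y_j^\nu$ over all $m$ paths. In the first moment of this product, each path vertex contributes $O(\langle k^2\rangle)$, since its outgoing stub has only two choices. Each child realizing a $Y_j$ contributes $O(\langle k^{1+\nu}\rangle)\le L$. Therefore

$$\sum_vX_v^{m\nu}\le LN. \tag{29}$$

In particular, at most $1/\epsilon$ of the $Y_j$ on the chosen path are as large as $D$. If $Y_{j-2},Y_{j-1},Y_j<D$, then $x_j\notin B$. For $n$ large in terms of $\epsilon$, the path thus has more than $C_1$ consecutive vertices outside $B$ before $x_n$, and these lie in the core.

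Put $\Theta=\max\{\theta,\nu\}$. The lower bound in (i) shows that $k_{x_j}\lesssim Y_j^\nu$. The upper bound then gives

$$\sigma_{x_j}\lesssim k_{x_{j-1}}^\theta+Y_j^\theta+k_{x_j}Y_j^{\Theta-\nu}\lesssim k_{x_{j-1}}^\theta Y_j^\Theta.$$

For the first edge, $\mu_v\sigma_v\sigma_{x_1}=\sigma_{x_1}/k_v^\theta\lesssim Y_1^\Theta$. For the later edges, $\mu_v\le(k_vk_{x_1})^{-\theta}$ implies $\mu_v(k_{x_{j-1}}k_{x_j})^\theta\le(Y_1\cdots Y_{j-1})^\theta$. Hence $\mu_v\sigma_{x_j}\sigma_{x_{j+1}}\lesssim X_v^\Theta$ on every edge up to the core.

By Eq. (29), $\tau\lesssim N+\sum_vX_v^\Theta\lesssim N+N^{\Theta/(m\nu)}$. This proves the first line of Eq. (16).

### B. Hubs and pockets: $\theta<0$

Put $\phi=-\theta$, $s=\phi-\psi$ and $r=1/\max\{\psi,\chi\}$. The assumption $m\ge4$ gives $\chi>2+\nu$. If $\phi\le\chi$, then $s=0$. Otherwise $s$ and $\psi$ are the roots of $x^2-\phi x+\phi-\chi$. This polynomial is positive at $0$ and negative at $1$ and $\chi$, so $0<s<1$ and $\psi>\chi$. In both cases,

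$$1+r(s-\chi)=s,\qquad r\max\{\phi-\chi,0\}=s,\qquad \phi-1/r\le s. \tag{30}$$

Let $B$ be the set of hubs. A *pocket* is a non-hub $v$ whose neighbors are all hubs, and $l_v$ denotes their smallest degree. Pockets are islands, so their degrees are bounded. Equation (3) and Sec. IV B give the following values.

| Vertex | $\sigma$ | $\mu$ |
|---|---|---|
| hub $h$ | $\approx k_h$ | $\approx k_h^{\phi-1}$ |
| pocket $v$ | $\asymp l_v^{-\phi}$ | $\asymp l_v^\phi$ |
| any other | $\approx1$ | $\approx1$ |

By a first-moment count, at most $LNl^{-m\nu}$ pockets have $l_v\ge l$. The sum of $l_v^p$ over pockets is thus $\lesssim N+N^{p/(m\nu)}$. Since $m\nu>2+\nu$, for every $p\ge0$ we obtain

$$\sum_{\text{hubs}}k_h^{p-1}+\sum_{\text{pockets}}l_v^p\lesssim N+K^{p-1}. \tag{31}$$

In particular, $Z\approx N+K^{\phi-1}$.

We need three further counts. For each, pair the stubs of a hub $h$ one at a time, each time revealing all the edges of the neighbor reached if its degree is at most $C_1$. Chernoff and union bounds give the following for all hubs $h$ and hub classes $l$.

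**(iv)** At most $L(1+k_hl^{-\chi})$ pockets adjacent to $h$ have $l_v\ge l$.

**(v)** If $k_hl^{-\chi}\ge\ln^2N$, then $h$ has $\Omega(k_hl^{-\chi})$ neighbors of degree $m$ whose other edges all lead to $V_l$.

**(vi)** At most $L(1+k_hl^{-\nu})$ neighbors of $h$ have degree $m$ and a further edge to $V_l$.

*Upper bound.* Take $b=1$ on the core, $b_h=k_h^s$ on hubs, and $b=0$ elsewhere. Each hub has conductance $\gtrsim1$ to the core, so Eqs. (11) and (21) give $\sum_h\tilde f_h^2\lesssim\mathcal E$. This proves $Q\lesssim\mathcal E$ for all classes if $s=0$, and in any case for the classes with $l^r<2D$.

For the remaining classes, choose a hub class $l'\asymp l^r$. By (v), each $h\in V_l$ is joined to $V_{l'}$ through $\Omega(l^{1-r\chi})$ pockets. Select one two-edge path through each of them. Both edges have conductance $\Omega(l'^\phi/l)=\Omega(l'^s)$, so the total for $h$ is $\Omega(l^s)$ by Eq. (30). The paths are edge-disjoint, and by (vi) at most $L$ of them end at any vertex of $V_{l'}$. The argument for Eq. (11) gives $Q(V_l)\le L[\mathcal E+Q(V_{l'})]$. After $O(1)$ steps, $Q(\text{hubs})\lesssim\mathcal E$.

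We may therefore take $R_v\lesssim1$ on the core and $R_h\lesssim k_h^{-s}$ on hubs. For a pocket, passing to its smallest hub gives $R_v\lesssim l_v^{1-\phi}+l_v^{-s}$. On any other island, $R_v\lesssim k_h$ for an adjacent hub $h$. These last islands contribute $\lesssim\sum_hk_h^2\lesssim N$ to $\tau$. By Eq. (31),

$$\tau\lesssim N+K^{\psi-1}.$$

If $\phi\le2+\nu$, then $Z\approx N$ and Eq. (9) gives $\Lambda\lesssim N$. If $\phi>2+\nu$, then also $\psi>2+\nu$, and Eq. (10) with $y\in V_K$ gives $\Lambda\lesssim K^{\psi-1}$.

*Lower bound.* Call an edge between a pocket $v$ and a hub $h$ *strong* if $l_v>k_h^r$, and all other edges *weak*. Consider the clusters formed by strong edges. Each pocket is in the cluster of its smallest hub. A cluster without hubs is a single vertex and has $c(\partial S)\lesssim1$. For the other clusters we claim that

$$c(\partial S)\lesssim\sum_{\text{hubs }h\in S}k_h^s. \tag{32}$$

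At a hub $h$, the edges to non-pockets have total conductance $\lesssim1$. The weak edges to pockets with $l_v$ in class $l\le k_h^r$ have total conductance $\lesssim l^{\phi-\chi}\le k_h^s$, by (iv) and Eq. (30). At a pocket, the weak edges have conductance $\lesssim l_v^{\phi-1/r}\le l_v^s$. Charge these to its smallest hub, which by (iv) is charged at most $L$ times. This proves Eq. (32).

Now count self-avoiding strong paths from a hub $h$ to a hub $x$, with weight $k_x^{s+\epsilon}$. A step from a hub of degree $k$ passes through a pocket whose other edges, at least $m-1$ of them, all lead to degrees above $k^r$. Since $s+\epsilon<\nu$, the expected weight of one step is at most

$$L\,k\cdot k^{-r\nu(m-2)}\,k^{r(s+\epsilon-\nu)}=Lk^{s+r\epsilon}\le LD^{-(1-r)\epsilon}\,k^{s+\epsilon}.$$

Paths through $n$ pockets therefore have expected total weight at most

$$\big(LD^{-(1-r)\epsilon}\big)^n\,k_h^{s+\epsilon}. \tag{33}$$

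Fix $h\in V_K$ and let $S$ be its cluster. Summing Eq. (33) over $n$ and using Markov's inequality gives $\sum_{\text{hubs }x\in S}k_x^{s+\epsilon}\le K^{s+\epsilon}\ln N$. Thus $c(\partial S)\lesssim K^s$, and $S$ contains at most $\ln N$ of the $\Omega(\ln^4N)$ vertices of $V_K$. Both $S$ and its complement have mass $\gtrsim K^{\phi-1}$, so Eq. (6) gives $\Lambda\gtrsim K^{\psi-1}$.

It remains to show that $\Lambda\gtrsim N$ when $\phi\le2+\nu$. Here $s=0$ and $r=1/\chi$, so by (iv) every hub has at most $L$ strong edges. Summing Eq. (33) over $h$ shows that all self-avoiding strong paths have length $O(1)$. Every cluster therefore has at most $L$ vertices, and $c(\partial S)\lesssim1$. Core vertices are clusters by themselves, so Eq. (7) gives $\Lambda\gtrsim N^2/Z\approx N$. This completes the proof of Eq. (16).

## VII. CONCLUSIONS

We have obtained the quenched phase diagram of the weighted voter model for all $\theta$ and all $\gamma>2$, $\gamma\ne3$, and that of the Moran process for $\gamma>3$. The proofs identify two reasons for the failure of mean-field theory. First, the meeting rate at a hub is set by its conductance to the rest of the network, which can scale differently from the total conductance of its own edges. Second, at large $|\theta|$ the consensus time can be the escape time from a single rare trap. For the voter model, this trap is a pair of adjacent hubs, or a pair of minimum-degree vertices surrounded by hubs.

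Our results determine exponents and not the subpolynomial factors, and for $\gamma<3$ they are proved for the configuration multigraph. We have not treated the line $\gamma=3$, across which $\alpha_V$ jumps when $\theta>1/2$, nor minimum degrees below 3. The Moran process remains open for $\gamma<3$, and for $m=3$ with $\theta<0$. The bounds of Sec. II hold on any connected network and provide a starting point for these cases.
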